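# Characterising Nondisjunctive Logic Programs with Linearly Many New Atoms: Reductions and Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondisjunctive logic programs can be translated into classical propositional logic in polynomial time if new atoms are allowed. The best known translations attach a binary level number to each atom, at the cost of a logarithmic factor in both the number of new atoms and the size. We show that this factor can always be removed from the number of atoms. For every $\varepsilon>0$, a nondisjunctive or head-cycle-free program of size $m$ translates into a formula in conjunctive normal form with $O(m)$ new atoms and size $O(m^{1+\varepsilon})$, whose models correspond one-to-one to the stable models. For normal programs with $n$ atoms, $O(n\log(2m/n))$ new atoms suffice for polynomial size. If positive bodies have bounded length, we also obtain size $O(m+n^{1+\varepsilon})$, which is linear unless the program is sparse. Linear size for all programs remains open. We show that it would yield encodings of size $O(N\log N\log\log N)$ for testing whether two lists of $N$ words of logarithmic length are rearrangements of each other.

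**Keywords:** answer-set programming, reduction techniques, level numberings, satisfiability, computational complexity

## 1 Introduction

The *stable-model semantics* of Gelfond and Lifschitz (1988) requires every true atom to have a non-circular derivation. Pearce, Tompits, and Woltran (2009) express this requirement by a quantified Boolean formula, for nested programs and for all of equilibrium logic. Their encoding of a program has linear size and linearly many new atoms, and the resulting consistency test has one quantifier alternation. For disjunctive programs, the alternation reflects the complexity of the problem. For *nondisjunctive* programs, consistency is in NP, and one would like an equally economical encoding without alternation.

Two results mark out what is known. Lifschitz and Razborov (2006) prove that translations without new atoms have superpolynomial size unless $\mathrm{P}\subseteq\mathrm{NC}^1/\mathrm{poly}$. Janhunen (2004, 2006) translates a normal program with $n$ atoms and size $m$ into clauses of total size $O(m\log n)$, preserving the stable models one-to-one. His translation records in binary the stage at which each atom is derived. Thus, it needs order $n\log n$ new atoms even if $m=O(n)$. To our knowledge, neither bound has been improved for unrestricted dependency graphs. By contrast, the completion of a program without positive cycles has linear size (Clark 1978; Fages 1994).

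Our main contribution is that, up to a constant factor, positive recursion needs no more new atoms than the usual clause form of the completion. In detail, we obtain the following translations into conjunctive normal form (CNF), for every fixed $\varepsilon>0$:

- Every nondisjunctive nested program has a one-to-one encoding with $O(m)$ new atoms and size $O(m^{1+\varepsilon})$ (Theorem 1).
- Every normal program has an encoding of polynomial size with $O(n\log(2m/n))$ new atoms (Theorem 2).
- Every normal program with at most $w$ positive atoms per body has an encoding of size $O(m+wn^{1+\varepsilon})$ (Theorem 3).

The second bound is $o(n\log n)$ whenever $m=n^{1+o(1)}$. The third is linear whenever $w$ is bounded and $m\ge n^{1+\varepsilon}$. The first also extends to brave and skeptical reasoning and to ordinary and uniform equivalence.

The first two translations do not store the level of an atom at that atom. Each step of a derivation stores only a few bits, and a level is recovered by following the derivation backwards. This adapts the *label sharing* of Ostrovsky, Perry, and Rosenbaum (2017) from distributed computing.

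We do not obtain linear size for all programs. Theorem 4 indicates why this is difficult: positive recursion can compare permuted lists of words in almost linear size, and a linear translation would pass this ability on to CNFs.

The paper is organised as follows. Section 2 fixes notation, and Section 3 contains the translations. Section 4 deals with their limits, and Section 5 adds head-cycle-free disjunction. Section 6 discusses related work, and Section 7 concludes.

## 2 Background

Logarithms are to base 2. An *interpretation* is a set of atoms, and $\models$ denotes classical satisfaction. An *expression* is a formula built from atoms, $\top$, and $\bot$ by means of $\neg$, $\wedge$, and $\vee$.

### 2.1 Logic Programs

We use the nested programs of Lifschitz, Tang, and Turner (1999). A *nondisjunctive program* $\Pi$ is a finite set of rules $H\leftarrow B$, where $B$ is an expression and $H$ is an atom or $\bot$. Rules with head $\bot$ are *constraints*. The program is *normal* if each body is $\top$ or a conjunction of distinct literals. In that case, $B^+(r)$ is the set of unnegated atoms in the body of $r$.

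Throughout, $V$ is the set of atoms of $\Pi$, and $n=|V|\ge2$. The *size* $m$ of $\Pi$ is the number of occurrences of atoms, constants, and connectives.

For $I\subseteq V$, the *reduct* $\psi^I$ of an expression replaces each maximal subexpression $\neg\chi$ by its truth value under $I$. The interpretation $I$ is a *stable model* of $\Pi$ iff it is a minimal model of $\Pi^I$. Let $\mathrm{LM}(I)$ be the least set closed under those rules of $\Pi^I$ which have atomic heads. Since the bodies in $\Pi^I$ are monotone, we have:

**Proposition 1.** *$I$ is a stable model of a nondisjunctive program iff $I=\mathrm{LM}(I)$ and the body of every constraint is false under $I$.*

The next characterisation is standard (Fages 1994; Ben-Eliyahu and Dechter 1994).

**Proposition 2.** *$I$ is a stable model of a normal program $\Pi$ iff $I$ is a classical model of $\Pi$ and one can assign to each $p\in I$ a natural number $\ell(p)$ and a rule $r_p$ with head $p$ such that the body of $r_p$ is true under $I$ and $\ell(q)<\ell(p)$ for all $q\in B^+(r_p)$. The numbers can be chosen below $n$.*

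### 2.2 Encodings

The *size* of a CNF is its number of literal occurrences. A CNF $C$ *encodes* a set $\mathcal S$ of interpretations over $V$ if
$$\mathcal S=\{J\cap V\mid J\models C\}.$$
The atoms of $C$ outside $V$ are *new*. The encoding is *one-to-one* if each member of $\mathcal S$ extends to exactly one model of $C$. An encoding of a program is an encoding of its stable models.

We use two ways of producing clauses. First, the gates of a Boolean circuit, or the distinct subexpressions of some expressions, can be labelled with new atoms (Tseitin 1968). This takes linear size and determines the labels uniquely.

Secondly, a *test of depth $d$* is a condition on interpretations computed by a decision tree of depth at most $d$. It is equivalent to a set of at most $2^d$ clauses with at most $d$ literals each, one for each rejecting leaf. No new atoms are needed for this.

## 3 Characterisations

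We first describe $\mathrm{LM}(I)$ by equations with a unique solution, and then show how to store that solution compactly. Afterwards, we give the three encodings. An integer $L\ge1$ serves as a parameter.

### 3.1 Level Equations

For $p\in V$, let $B_p$ be the disjunction of the bodies of all rules with head $p$, or $\bot$ if there are none.

**Definition 1.** The set $G$ of *gates* of $\Pi$ consists of the atoms in $V$ and all expressions occurring in some $B_p$ outside the scope of negation. Let $s$ be a further object, the *source*. Each gate $v$ has two *inputs* $v[0],v[1]\in G\cup\{s\}$, an operation $\mathrm{op}_v$, and a *guard* $\gamma_v$:

| $v$ | $v[0],\,v[1]$ | $\mathrm{op}_v$ | $\gamma_v$ |
|---|---|---|---|
| an atom $p$ | $B_p,\,B_p$ | $\min$ | $\top$ |
| $\psi_0\wedge\psi_1$ | $\psi_0,\,\psi_1$ | $\max$ | $\top$ |
| $\psi_0\vee\psi_1$ | $\psi_0,\,\psi_1$ | $\min$ | $\top$ |
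| $\top$, $\bot$, or $\neg\psi$ | $s,\,s$ | $\min$ | $v$ |

The *level equations* for $I\subseteq V$ are $\rho(s)=L$ and, for $v\in G$,
$$
\rho(v)=\begin{cases}1+\mathrm{op}_v\big(\rho(v[0]),\rho(v[1])\big)&\text{if }I\models\gamma_v,\\ \infty&\text{otherwise.}\end{cases}\tag{1}
$$

Note that $|G|=O(m)$.

**Lemma 1.** *The level equations have exactly one solution with values in $\mathbb N\cup\{\infty\}$. Its finite values on $G$ lie between $L+1$ and $L+|G|$. Moreover, an atom $p$ belongs to $\mathrm{LM}(I)$ iff $\rho(p)<\infty$.*

*Proof.* For $A\subseteq G\cup\{s\}$, let $F(A)$ consist of $s$ and all gates $v$ with $I\models\gamma_v$ that have one input in $A$ (if $\mathrm{op}_v=\min$) or both inputs in $A$ (if $\mathrm{op}_v=\max$).

Let $\rho$ be a solution, and put $A_i=\{v\mid\rho(v)\le i\}$. A gate of finite value has an input of smaller value. Hence, the least value is attained only at $s$, and $A_L=\{s\}$. By (1), $A_{i+1}=F(A_i)$ for $i\ge L$. This determines $\rho$.

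Conversely, as $F$ is monotone, this recursion defines an increasing chain. The index at which a gate enters the chain satisfies (1). After at most $|G|$ steps, the chain reaches the least set $A$ with $F(A)\subseteq A$.

The set consisting of $s$ and all gates $\psi$ with $\mathrm{LM}(I)\models\psi^I$ is closed under $F$, so $A\cap V\subseteq\mathrm{LM}(I)$. On the other hand, induction on $\psi$ shows that $A$ contains every gate $\psi$ with $A\cap V\models\psi^I$. So, $A\cap V$ is closed under the rules of $\Pi^I$ with atomic heads, and thus contains $\mathrm{LM}(I)$. ∎

**Example 1.** Let $\Pi=\{p\leftarrow q\vee\neg r,\ q\leftarrow p,\ r\leftarrow\neg\neg r\}$. For $I=\{p,q\}$, the gates $\neg r$, $q\vee\neg r$, $p$, and $q$ have the values $L+1,\dots,L+4$, and $\rho(r)=\infty$. So, $I$ is stable. For $I=\{p,q,r\}$, the equations give $\rho(p)=\rho(p)+3$. Hence, $\rho(p)=\infty$, and $I$ is not stable.

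### 3.2 Spreading a Number along a Derivation

Every gate of finite value $x$ has an input of value exactly $x-1$. Following such inputs, we meet the values $x,x-1,x-2,\dots$ in turn. We let each block of $L$ consecutive values store the number of the next block.

Fix an integer $g\ge1$. For $x=LQ+j$ with $0\le j<L$, the *letter* of $x$ is the bit vector
$$\lambda(x)=(z,c_0,\dots,c_{g-1}),$$
where $z=1$ iff $j=0$, and $c_i$ is bit number $iL+j$ of $Q+1$. Bits are numbered from 0, starting with the least significant one.

**Definition 2.** A *cell system* is a finite set of *cells*, each having $g+1$ *letter atoms* $z,c_0,\dots,c_{g-1}$. Further *pointer atoms* determine a *predecessor* for each cell, which is a cell or the source $s$. We add constant cells $s_0,\dots,s_L$, with $s_L=s$. The cell $s_i$ carries the fixed letter $\lambda(i)$ and has the predecessor $s_{\max(i-1,0)}$.

Given any interpretation and a cell $v$, let $u_0=v$, and let $u_{k+1}$ be the predecessor of $u_k$. Let $j(v)$ be the least $k<L$ with $z(u_k)=1$, or $0$ if there is none. Put
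$$
D_i(v)=\sum_{t=0}^{L-1}2^t\,c_i(u_{j(v)+L-t}),\qquad
\mathrm{dec}(v)=j(v)+L\sum_{i=0}^{g-1}2^{iL}D_i(v).
$$

Thus, $\mathrm{dec}(v)$ is a natural number under *every* interpretation. It has the *digits* $j(v),D_0(v),\dots,D_{g-1}(v)$, the first in radix $L$ and the others in radix $2^L$. Each digit is found by following fewer than $2L$ predecessors and reading at most $2L$ letter atoms.

**Lemma 2.** *Let $L\le x<L2^{gL}$. If $u_k$ carries the letter $\lambda(x-k)$ for all $k\le x$, then $\mathrm{dec}(v)=x$.*

*Proof.* Write $x=LQ+j$, so that $1\le Q<2^{gL}$. The first $k$ for which $L$ divides $x-k$ is $j$. Hence, $j(v)=j$. For $0\le t<L$, the cell $u_{j+L-t}$ carries $\lambda(L(Q-1)+t)$, whose component $c_i$ is bit $iL+t$ of $Q$. So, the $D_i(v)$ are the digits of $Q$ in radix $2^L$. ∎

In particular, $\mathrm{dec}(s)=L$ always holds.

**Example 2.** Let $L=g=2$. The letters of $13,12,11,10$ are $(0,1,0)$, $(1,1,1)$, $(0,1,0)$, $(1,0,1)$. If $u_0,\dots,u_3$ carry these letters, then $j(v)=1$, $D_0(v)=2$, and $D_1(v)=1$. Therefore, $\mathrm{dec}(v)=1+2(2+4\cdot1)=13$.

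### 3.3 Encodings for Nested Programs

We now impose the level equations on the decoded numbers. It is not necessary to check separately that the letters along a path fit together, since this follows from the uniqueness in Lemma 1.

**Lemma 3.** *Let $\Pi$ be nondisjunctive and $1\le L\le\log m$. One can construct in polynomial time a CNF $\mathcal D_L[\Pi]$ with a distinguished new atom $\mathit{st}$ such that:*

1. *every $I\subseteq V$ extends to exactly one model of $\mathcal D_L[\Pi]$, and $\mathit{st}$ is true in that model iff $I$ is a stable model of $\Pi$; and*
2. *$\mathcal D_L[\Pi]$ has $O(m\log m/L)$ new atoms, clauses of $O(L)$ literals, and size $2^{O(L)}m\log m$.*

*Proof.* Label all subexpressions of the guards and of the bodies of constraints. This takes $O(m)$ atoms, which are determined by $I$. Put $g=\lceil\log(|G|+2)/L\rceil$. Then, $g=O(\log m/L)$ and $L+|G|<L2^{gL}$.

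Take the gates as cells. Each gate $v$ has one pointer atom $\pi_v$, and its predecessor is $v[e]$, where $e\in\{0,1\}$ is the value of $\pi_v$. It also has an atom $f_v$, and we let $f_s=\top$. Under any interpretation, define
$$R(v)=\begin{cases}\mathrm{dec}(v)&\text{if $f_v$ is true,}\\ \infty&\text{otherwise.}\end{cases}$$
For each gate $v$, we impose three conditions:

- **(a)** $R$ satisfies Equation (1) at $v$.
- **(b)** If $f_v$ is true, then $v$ carries the letter $\lambda(R(v))$, and $\pi_v$ is the least $e$ with $R(v[e])=R(v)-1$.
- **(c)** If $f_v$ is false, then $\pi_v$ and all letter atoms of $v$ are false.

*Uniqueness.* Fix $I$, and let $\rho$ be the solution from Lemma 1. Suppose that (a)–(c) hold for all gates. Since $R(s)=L$, Condition (a) gives $R=\rho$. This determines every $f_v$. Conditions (b) and (c) then determine all pointer and letter atoms.

*Existence.* Make $f_v$ true iff $\rho(v)<\infty$. Set the pointer and letter atoms as in (b) and (c), with $\rho$ in place of $R$. Starting from a gate of finite value, each step to the predecessor lowers $\rho$ by one until $s$ is reached. The walk then continues through $s_{L-1},\dots,s_0$. By Lemma 2, $R=\rho$. So, (a)–(c) hold.

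*Clauses.* Condition (c) consists of $g+2$ binary clauses. For (a) and (b), we scan the $g+1$ digits of $\mathrm{dec}(v)$, $\mathrm{dec}(v[0])$, and $\mathrm{dec}(v[1])$ in parallel, starting with the least significant ones. After each step, eight new *state atoms* record the following:

- Two atoms record whether the part of $\mathrm{dec}(v[0])$ read so far is less than, equal to, or greater than that of $\mathrm{dec}(v[1])$.
- For each $e\in\{0,1\}$, two atoms record the carry in the computation of $\mathrm{dec}(v[e])+1$, and whether the digits of this sum have so far agreed with those of $\mathrm{dec}(v)$.
- Two atoms record the carry in the computation of $\lfloor\mathrm{dec}(v)/L\rfloor+1$, and whether the letter atoms of $v$ examined so far agree with $\lambda(\mathrm{dec}(v))$. Here, $z$ is examined in the first step, and $c_i$ is examined together with the digit $D_i$.

Each state atom is a function of the previous state, the three current digits, $j(v)$, and one letter atom of $v$. As each predecessor is given by a single pointer atom, a digit is computed by a decision tree of depth at most $4L$. Hence, the definition of a state atom is a test of depth $O(L)$. These definitions determine the state atoms uniquely.

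Conditions (a) and (b) are now functions of the final state, the label of $\gamma_v$, and the atoms $\pi_v$, $f_v$, $f_{v[0]}$, and $f_{v[1]}$. So, they form a test of constant depth.

Finally, let $\mathit{st}$ be the label of
$$\bigwedge_{p\in V}(p\equiv f_p)\ \wedge\bigwedge_{(\bot\leftarrow B)\in\Pi}\neg B .$$
By Lemma 1 and Proposition 1, $\mathit{st}$ is true iff $I$ is stable. This proves Part 1.

Altogether, there are $O(mg)$ new atoms and $O(mg)$ tests of depth $O(L)$, which gives Part 2. Since $L\le\log m$, all decision trees can be written down in polynomial time. ∎

We arrive at the main result.

**Theorem 1.** *For every fixed $\varepsilon>0$, one can construct in polynomial time, for each nondisjunctive program of size $m$, a one-to-one encoding with $O(m)$ new atoms and size $O(m^{1+\varepsilon})$.*

*Proof.* Take $\mathcal D_L[\Pi]\wedge\mathit{st}$ with $L=\lceil\delta\log m\rceil$, for a sufficiently small constant $\delta>0$. There are $O(m/\delta)$ new atoms, and the size is $m^{1+O(\delta)}\log m$. ∎

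Other values of $L$ interpolate between this result and ordinary level numberings. For instance, $L=\lceil\log\log m\rceil$ gives $O(m\log m/\log\log m)$ new atoms and size $m(\log m)^{O(1)}$.

Because every interpretation extends to a model of $\mathcal D_L[\Pi]$, the atom $\mathit{st}$ may also be used negatively. Recall that two programs are *ordinarily equivalent* if they have the same stable models, and *uniformly equivalent* if this is so after the addition of any set of facts.

**Corollary 1.** *For nondisjunctive programs, each of the following problems or its complement reduces in polynomial time to the satisfiability of a CNF with $O(m)$ atoms and size $O(m^{1+\varepsilon})$, where $m$ is the size of the input:*

1. *consistency;*
2. *brave and skeptical reasoning for a formula $\varphi$; and*
3. *ordinary and uniform equivalence.*

*Likewise, counting stable models reduces to counting the models of such a CNF.*

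*Proof.* Let $V$ be the set of all atoms in the input. Lemma 3 applies unchanged, with $B_p=\bot$ for atoms not occurring in a program. Consistency and counting are covered by Theorem 1. For Part 2, add $\mathit{st}$ and the labelled form of $\varphi$ or $\neg\varphi$.

For ordinary equivalence, conjoin $\mathcal D_L[\Pi_1]$ and $\mathcal D_L[\Pi_2]$, with disjoint new atoms, and require their distinguished atoms to differ. Uniform equivalence is ordinary equivalence after adding $p^\circ\leftarrow\neg\neg p^\circ$ and $p\leftarrow p^\circ$ to both programs, for each $p\in V$ and a fresh atom $p^\circ$ (Pearce et al. 2009, Section 3.4). These rules are nondisjunctive. ∎

Consequently, a $2^{o(N)}$-time satisfiability algorithm for CNFs with $N$ atoms and polynomial size gives $2^{o(m)}$-time algorithms for all problems in Parts 1–3. Binary level numbers do not allow this conclusion.

### 3.4 Encodings for Normal Programs

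If we do not insist on a one-to-one correspondence, only one rule per atom has to be followed. This reduces the number of new atoms further.

**Theorem 2.** *For each normal program with $n$ atoms and size $m$, one can construct in polynomial time an encoding with $O(n\log(2m/n))$ new atoms.*

*Proof.* The *options* of an atom $p$ are the pairs $(r,q)$ where $r$ has head $p$ and $q\in B^+(r)$, together with the pairs $(r,s)$ where $r$ has head $p$ and $B^+(r)=\emptyset$. Let $d_p$ be their number, and put
$$k_p=\lceil\log(d_p+2)\rceil,\qquad K=\sum_{p\in V}k_p .$$
Since $\sum_p d_p\le m$ and $n\le m$, concavity of the logarithm gives $K=O(n\log(2m/n))$.

Let $g=1$ and $L=\lceil\log(K+2)\rceil$. Each atom $p$ receives $k_p$ pointer atoms, whose value names one of its options or none. It also receives cells $p_1,\dots,p_{k_p}$. For $i>1$, the predecessor of $p_i$ is $p_{i-1}$. The predecessor of $p_1$ is the last cell of $q$ if the pointer names an option $(r,q)$ with $q\in V$, and $s$ otherwise. These are all the new atoms, $3K$ in total.

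Put $R(p)=\mathrm{dec}(p_{k_p})$. A walk that starts at a last cell reads the $k_q$ pointer atoms of an atom $q$ only after visiting its $k_q$ cells. Hence, $R(p)$ is computed by a decision tree of depth $O(L)=O(\log m)$.

The encoding contains the rules of $\Pi$, read as clauses, and the following $O(m)$ tests of depth $O(\log m)$:

- For each $p$: if $p$ is true, then its pointer names an option.
- For each rule $r$ with an atomic head $p$ and each literal $l$ in its body: if $p$ is true and its pointer names an option belonging to $r$, then $l$ is true, and $R(l)<R(p)$ in case $l$ is an atom.

So, its size is polynomial. By Proposition 2, with $\ell=R$, each of its models restricts to a stable model.

Conversely, let $I$ be stable, and take $\ell$ and $r_p$ from Proposition 2. By induction on $\ell(p)$, define
$$x_p=k_p+\max\big(\{L\}\cup\{x_q\mid q\in B^+(r_p)\}\big)\qquad(p\in I).$$
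Let the pointer of $p$ name $(r_p,q)$ for some $q$ attaining the maximum, or $(r_p,s)$ if $B^+(r_p)=\emptyset$. Give $p_i$ the letter $\lambda(x_p-k_p+i)$. The new atoms belonging to atoms outside $I$ are set arbitrarily.

Along the pointers, no atom repeats, so $x_p\le L+K<L2^L$. By Lemma 2, $R(p)=x_p$ for all $p\in I$. Therefore, all tests hold. ∎

### 3.5 Encodings of Linear Size

When a program has many more rules than atoms, the logarithm can be removed from the size as well. Instead of comparing levels for every rule, we first determine the addresses of the body atoms of the selected rules, and compare levels only for these.

**Theorem 3.** *Let $\Pi$ be a normal program with $|B^+(r)|\le w$ for all rules, where $1\le w\le n$. For each integer $t$ with $1\le t\le\lceil\log n\rceil$, one can construct in polynomial time an encoding of size*
$$O\Big(\frac{m\log n}{t}+wn\,(2^t+\log^2n)\log n\Big).$$
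*In particular, for every fixed $\varepsilon>0$, there is an encoding of size $O(m+wn^{1+\varepsilon})$.*

*Proof.* Number the atoms from $0$ to $n-1$, using $h=O(\log n/t)$ digits of $t$ bits each. Introduce

- a selector $\sigma_r$ for each rule with an atomic head;
- a level $\ell_p$ of $\lceil\log n\rceil$ bits for each atom $p$; and
- for each $p$ and $1\le i\le w$, a flag $a_{p,i}$, an address $x_{p,i}$ of $h$ digits, and indicators $y_{p,i,j,d}$ for $1\le j\le h$ and $0\le d<2^t$.

The encoding has four parts.

1. It contains the rules of $\Pi$ as clauses. Each atom implies the disjunction of the selectors of its rules, and each selector implies all literals in the body of its rule.
2. Let $r$ have head $p$, and let $q$ be the $i$-th atom in $B^+(r)$. Then, $\sigma_r$ implies $a_{p,i}$. For each $j$, it also implies $y_{p,i,j,d}$, where $d$ is the $j$-th digit of the number of $q$.
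3. Each $y_{p,i,j,d}$ implies that the $j$-th digit of $x_{p,i}$ is $d$.
4. Each $a_{p,i}$ implies that the atom with number $x_{p,i}$ has a level below $\ell_p$.

Parts 1–3 have sizes $O(m)$, $O(mh)$, and $O(wnht2^t)$, respectively.

For Part 4, we label a circuit that performs all $wn$ table look-ups together. It forms a table record (number of $q$, $0$, $\ell_q$) for each atom $q$, and a query record $(x_{p,i},1,(p,i))$ for each address. It sorts these records lexicographically. One pass then copies the level from the most recent table record into each query record. A second sort returns the queries to their original positions, where the levels are compared. The result for an address that names no atom is irrelevant.

With the sorting network of Batcher (1968), this takes $O(wn\log^2n)$ comparators on records of $O(\log n)$ bits. So, Part 4 has size $O(wn\log^3n)$.

In any model, a true selector $\sigma_r$ forces the correct addresses for $B^+(r)$. By Part 4, these atoms have smaller levels than the head. Hence, the model restricts to a stable model, by Proposition 2.

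Conversely, given a stable model, take the levels from Proposition 2 and select exactly the rules $r_p$. Set the flags, addresses, and indicators that these rules require, and make all others false. At most one rule is selected per head, so no requirements conflict, and all four parts hold.

For the last claim, assume $\varepsilon\le1$ and take $t=\lceil(\varepsilon/2)\log n\rceil$. ∎

For example, ground a fixed normal program with predicates of arity at most $k\ge1$ over $d$ constants. Then, $w$ is constant and $n=O(d^k)$. The encoding has size $O(m+d^{k+\varepsilon})$, regardless of the number of variables per rule.

**Corollary 2.** *For fixed $w$ and $\varepsilon>0$, every normal program with at most $w$ positive atoms per body has an encoding with $O(m)$ new atoms and size $O(m+n^{1+\varepsilon})$.*

*Proof.* If $m\ge n^{1+\varepsilon/2}$, then Theorem 3 gives size $O(m)$. Otherwise, apply Theorem 1 with an exponent $\varepsilon'$ such that $(1+\varepsilon/2)(1+\varepsilon')\le1+\varepsilon$. ∎

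## 4 Complexity

We now ask how far these bounds can be improved. To *choose* an atom $x$ means to add the rules $x\leftarrow\neg\bar x$ and $\bar x\leftarrow\neg x$, where $\bar x$ is fresh.

We begin with the number of atoms. Emdin et al. (2022), using the coding lemma of Paturi, Pudlák, and Zane (1999), prove that a CNF encoding the parity of $N$ atoms with $q$ new atoms has $\Omega(2^{N/(q+1)}/N)$ clauses. This carries over to programs by the saturation technique of Eiter and Gottlob (1995).

**Proposition 3.** *There is a family of normal programs whose encodings of polynomial size need $\Omega(m/\log m)$ new atoms.*

*Proof.* Choose $x_1,\dots,x_N$. Add $e_1\leftarrow\bar x_1$, $o_1\leftarrow x_1$, and, for $1<i\le N$,
$$e_i\leftarrow e_{i-1}\wedge\bar x_i,\quad e_i\leftarrow o_{i-1}\wedge x_i,\quad o_i\leftarrow o_{i-1}\wedge\bar x_i,\quad o_i\leftarrow e_{i-1}\wedge x_i .$$
Finally, add $\bot\leftarrow\neg o_N$, as well as $e_i\leftarrow o_N$ and $o_i\leftarrow o_N$ for all $i$. The size is $\Theta(N)$.

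The stable models correspond to the choices of odd parity, and each contains all $e_i$ and $o_i$. In an encoding of the program, substitute $\top$ for these atoms and $\neg x_i$ for $\bar x_i$. The result encodes parity with the same new atoms, so the cited bound applies. ∎

We turn to size. A superlinear lower bound for an explicit family of programs would give a superlinear circuit lower bound for a problem in P, namely checking their stable models. We prove instead that a linear *upper* bound would have a consequence unrelated to logic programming. The reason is that the order of derivation lets a constant number of atoms transport a whole word.

**Definition 3.** A *selection network* is a list of *wires* together with a set of pairs of wires, called *checks*. The first $N$ wires are constants with the values $0,\dots,N-1$. Every later wire $u$ has two earlier wires $u[0],u[1]$ as inputs and a *control atom* $c_u$. It takes the value of $u[e]$, where $e$ is the truth value of $c_u$. Wires may share control atoms. An assignment to the control atoms is *admissible* if the two wires of each check have equal values. The *size* of the network is the number of wires and checks.

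**Lemma 4.** *For each selection network, there is a normal program of linear size whose stable models, restricted to the control atoms, are exactly the admissible assignments.*

*Proof.* Form a digraph with two vertices $u^+,u^-$ for each wire $u$, and the following arcs:

- for the constants, $i^+\to i^-$ and, if $i<N-1$, $i^-\to(i+1)^+$;
- for any other wire $u$ and $e\in\{0,1\}$, the arcs $u[e]^+\to u^+$ and $u^-\to u[e]^-$, which are *present* only if $c_u$ has the value $e$; and
- for each check $\{u,v\}$, the arcs $u^+\to v^-$ and $v^+\to u^-$.

Suppose the assignment is admissible. Order the vertices by the values of their wires. Within one value, put first the positive vertices in the order of the list, and then the negative vertices in reverse order. Every present arc goes forwards, so there is no cycle.

Suppose instead that a check $\{u,v\}$ has values $i>j$. Then, there are paths from $i^+$ to $u^+$, from $v^-$ to $j^-$, and from $j^-$ to $i^+$. Together with $u^+\to v^-$, they yield a cycle.

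It remains to express acyclicity. Choose all control atoms. For each arc $a$ with tail $y$, add $\mathit{ok}_a\leftarrow\mathit{done}_y$. If $a$ is conditional, also derive $\mathit{ok}_a$ from whichever of $c_u,\bar c_u$ says that $a$ is absent. For each vertex $y$, add
$$\mathit{done}_y\leftarrow\bigwedge_{a\text{ enters }y}\mathit{ok}_a\qquad\text{and}\qquad\bot\leftarrow\neg\mathit{done}_y .$$
All atoms $\mathit{done}_y$ are derivable iff the present arcs form no cycle. ∎

**Theorem 4.** *Fix an integer $c\ge1$, and let $N=2^b\ge4$. There is a normal program of size $O(N\log N\log\log N)$ with the following property. Some of its atoms represent two lists of $N$ words of $cb$ bits each, and the restrictions of its stable models to these atoms are exactly the pairs of lists that are rearrangements of each other.*

*Proof.* By Lemma 4, it suffices to construct a selection network having the bits of the lists among its control atoms. For $M$ a power of two, we use the network of Beneš (1964). It consists of $O(M\log M)$ switches, each made of two wires with a common control atom. Every setting permutes its $M$ inputs, and every permutation is realised by some setting.

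*Distributors.* Let $M=2^\beta$ with $1\le\beta\le b$. We first need a network with $M$ inputs and $N$ outputs that realises every map from outputs to inputs. For $M$ outputs, use a Beneš network, followed by a chain in which each position selects either its own wire or the result at the preceding position, followed by a second Beneš network.

Indeed, list the outputs so that those requesting the same input are consecutive. The first network moves each requested input to the start of its run, the chain fills the run, and the second network delivers the copies. Taking $N/M$ such networks gives a *distributor* of size $O(N\beta)$.

*Converters.* For $N$ words of $\beta\le b$ bits, we next construct a *converter* with $N$ output wires and two properties. For all values of the words, some assignment to its remaining control atoms is admissible. Moreover, under every admissible assignment, output $i$ has the value of word $i$.

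For $\beta=1$, each bit selects between the constants $0$ and $1$. For $\beta>1$, split each word into an upper and a lower half, and convert both halves recursively. Take three copies of the distributor that share their control atoms. For $k<2^\beta$, let input $k$ of these copies be the constant $k$, its upper half, and its lower half, respectively. Add checks equating the outputs of the second and third copies with the converted halves.

Output $i$ selects the same input index $k$ in all three copies, and its checks hold iff $k$ is word $i$. So, the outputs of the first copy have the required properties. The size satisfies
$$S(\beta)\le S(\lceil\beta/2\rceil)+S(\lfloor\beta/2\rfloor)+O(N\beta),$$
whence $S(b)=O(Nb\log b)$.

*Comparison.* Cut the words of both lists into $c$ parts of $b$ bits, and convert all parts. Send the converted parts of the first list through $c$ Beneš networks that share their control atoms. Add checks equating the results with the converted parts of the second list. This adds $O(Nb)$ to the size. An admissible assignment exists iff the second list is a rearrangement of the first. ∎

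**Corollary 3.** *If every normal program has an encoding of linear size, then the rearrangement relation of Theorem 4 has a CNF encoding of size $O(N\log N\log\log N)$.*

The two lists already occupy $\Theta(N\log N)$ bits. Routing them bit by bit through a Beneš network takes size $\Theta(N\log^2N)$, and we know of no encoding of size $N(\log N)^{1+o(1)}$. This is the check used to verify memory accesses when random-access computations are simulated by sorting (cf. Gurevich and Shelah 1989). Corollary 3 is evidence that linear size is hard to achieve, but it is not a lower bound.

## 5 Adding Disjunction

Consistency of disjunctive programs is $\Sigma_2^P$-complete (Eiter and Gottlob 1995). So, they have no polynomial-time encodings unless the polynomial hierarchy collapses.

A disjunctive program is *head-cycle free* if no two distinct atoms of one head lie in the same strongly connected component of its positive dependency graph. Ben-Eliyahu and Dechter (1994) show that the stable models of such a program are preserved when each rule $p_1\vee\dots\vee p_k\leftarrow B$, with distinct $p_i$, is replaced by the rules
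$$p_i\leftarrow B\wedge\neg\bigvee_{j\ne i}p_j\qquad(1\le i\le k).$$

**Corollary 4.** *Theorem 1 also holds for head-cycle-free programs.*

*Proof.* Write $\bigvee_{j\ne i}p_j$ as $P_{i-1}\vee S_{i+1}$, where $P_0=S_{k+1}=\bot$, $P_i=P_{i-1}\vee p_i$, and $S_i=p_i\vee S_{i+1}$. The resulting program has $O(m)$ rules and $O(m)$ *distinct* subexpressions. Gates and labels were introduced per distinct subexpression, so the bounds of Lemma 3 are unchanged. ∎

## 6 Related Work

We first discuss translations of programs, and then the origins of our techniques.

### 6.1 Translations into Classical Logic

Without new atoms, stable models are described by the completion together with possibly exponentially many loop formulas (Lin and Zhao 2004). Polynomial translations with new atoms go back to Ben-Eliyahu and Dechter (1994). The binary level numberings of Janhunen (2004, 2006) were refined by Janhunen and Niemelä (2011), and Lemma 1 is a gate-level form of their uniqueness.

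Hecher (2022, Section 1) describes the resulting blow-up in the number of atoms as unavoidable for bijective translations, referring to Lifschitz and Razborov (2006). Their theorem, however, concerns translations with no new atoms. Theorem 1 shows that a linear number suffices.

Other improvements restrict the programs or strengthen the target. Hecher (2022) and Fandinno and Hecher (2021) exploit small treewidth and small strongly connected components. Niemelä (2008) and Gebser, Janhunen, and Rintanen (2014) leave the ordering to a solver for difference logic or acyclicity. The encodings of Pearce et al. (2009) leave it to a second quantifier block. Our target is plain CNF, and Theorems 1 and 2 place no restriction on the dependency graph.

### 6.2 Local Certificates and Routing

In a distributed network, verifying acyclicity in one round needs labels of $\Omega(\log n)$ bits (Korman, Kutten, and Peleg 2010). Ostrovsky et al. (2017) reduce this to $O((\log n)/t)$ bits for $t$ rounds by spreading distances along the paths of a tree. The letters of Section 3.2 are an adaptation of their idea.

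Three further steps are needed for programs. Levels must satisfy minimum and maximum equations, so numbers stored on different paths have to be compared. Each condition must be a shallow decision tree, since a condition on an entire neighbourhood may need too many clauses. Finally, the certificate must be unique.

Table look-up by sorting, used in Theorem 3, is a standard device (Gurevich and Shelah 1989). The distributors in Theorem 4 are generalised connection networks in the sense of Thompson (1978).

## 7 Concluding Remarks

We have shown that the stable models of nondisjunctive and head-cycle-free programs can be characterised one-to-one in classical logic with linearly many new atoms and size $O(m^{1+\varepsilon})$. For normal programs with short positive bodies and at least $n^{1+\varepsilon}$ rules, we obtained encodings of linear size. These results are asymptotic, and we make no claim about the performance of solvers on the encodings.

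Three questions remain open:

- Does every normal program have an encoding of size $o(m\log m)$, or even of linear size?
- Can Theorem 1 be achieved with clauses of bounded length, instead of logarithmic length?
- For encodings of polynomial size, where between $m/\log m$ and $m$ does the necessary number of new atoms lie?
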